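\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hn}{\mathbb{H}^n}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{tr}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{center}
{\Large\bf Volume Ratios and Reverse Isoperimetry\\[0.15cm] in Hyperbolic Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent{\bf Abstract.} Ball's volume ratio inequality is extended to hyperbolic space of every dimension. Among convex bodies in John position with respect to a given ball, the regular simplex is shown to have the largest volume and the largest surface area. This holds for all radii up to the inradius of the regular ideal simplex, beyond which no bound exists. The proof compares a convex body with a random convex combination of its contact points, whose moments are then estimated as sums over graphs.
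\end{quote}

\section{Introduction}

A convex body in $\R^n$ is in \emph{John position} if the ellipsoid of maximal volume contained in it is the unit ball. In 1991, Ball \textbf{\cite{Ball91}} proved that the regular simplex has the largest volume and surface area among such bodies. He deduced the \emph{reverse isoperimetric inequality}: every convex body has an affine image whose isoperimetric ratio is at most that of the regular simplex. The equality case is due to Barthe \textbf{\cite{Barthe98}}, and the method, which rests on the Brascamp--Lieb inequality, has led to many further extremal properties of simplices and cubes (see e.g., \textbf{\cite{BartheMW,LYZ,SS,Schm}}).

Several affine inequalities that are extremized by ellipsoids now have counterparts in spaces of constant curvature (see e.g., \textbf{\cite{DKY,GHS}}). Less is known about the reverse inequalities. In hyperbolic space $\Hn$, Haagerup and Munkholm \textbf{\cite{HM}} showed that the regular ideal simplex has the largest volume of all simplices. Peyerimhoff \textbf{\cite{Pey}} maximized the volume of simplices inside a ball, and Basit and L\'angi \textbf{\cite{BL}} minimized the volume of simplices containing a ball. These theorems compare simplices with each other. For general bodies, reverse isoperimetric inequalities have been obtained under curvature constraints (see e.g., \textbf{\cite{DT}}).

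In this article we settle the question of whether Ball's theorem holds in $\Hn$. To our knowledge, no sharp result of this kind was available for $n\geq 3$. Throughout, $n \geq 2$, and a \emph{convex body} in $\Hn$ is a closed convex set with nonempty interior. It need not be bounded, so that ideal simplices are included. We write $V$ and $S$ for hyperbolic volume and surface area. John's description \textbf{\cite{John,Ball92}} of maximal ellipsoids by contact points makes sense in $\Hn$ without change.

\begin{defi}
A ball with center $o$ contained in a convex body $K\subseteq\Hn$ is a \emph{John ball} of $K$ if it touches $\bd K$ at points whose directions from $o$ are unit vectors $u_1,\dots,u_m$ such that, for some $c_1,\dots,c_m>0$,
\begin{equation}\label{john}
\sum_{i=1}^m c_iu_i=0\qquad\text{and}\qquad\sum_{i=1}^m c_i\,u_i\otimes u_i=\mathrm{Id}.
\end{equation}
\end{defi}

A ball of maximal hyperbolic volume among the ellipsoids in $K$ is a John ball (see Lemma \ref{maxell}). Let $T_r$ denote the regular simplex of inradius $r$. It exists for
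\[0<r\leq r_n:=\operatorname{artanh}\tfrac1n\]
and is ideal for $r=r_n$. Its volume is finite, and so is its surface area unless $n=2$ and $r=r_2$. We exclude this one case from all statements on equality of surface areas.

\begin{satz}\label{main1}
If a convex body $K\subseteq\Hn$ has a John ball of radius $r\leq r_n$, then
\[V(K)\leq V(T_r)\qquad\text{and}\qquad S(K)\leq S(T_r).\]
Equality holds in either inequality if and only if $K$ is congruent to $T_r$. For $r>r_n$, both $V$ and $S$ are unbounded on compact convex bodies with a John ball of radius $r$.
\end{satz}

Ball's inequalities are recovered by rescaling as $r\to0$. Our second result does not refer to a special position. In the Klein model, projective maps take over the role of affine maps. Let $V_r(K)$ and $S_r(K)$ be the infima of $V$ and $S$ over all convex bodies in $\Hn$ that are projective images of $K$ and contain a ball of radius $r$.

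\begin{satz}\label{main2}
If $K\subseteq\Hn$ is a convex body and $0<r\leq r_n$, then
\[V_r(K)\leq V(T_r)\qquad\text{and}\qquad S_r(K)\leq S(T_r).\]
Equality holds in either inequality if and only if $K$ is a simplex.
\end{satz}

As in \textbf{\cite{BHPS,BW}}, a projective chart turns our problem into a Euclidean one with a radial weight. The hyperbolic weights do not have the product form required by the Brascamp--Lieb inequality. They are, however, averages of Jacobians of projective maps, and Ball's argument applies to each of these. In Section 3 this allows us to replace $K$ by a random convex combination of its contact directions. The main work is the comparison of this random vector with a uniform point of the simplex, which we carry out in Section 4.

\section{Background material}

We first recall the Klein model, for which \textbf{\cite{Rat}} is a general reference, and then the Brascamp--Lieb inequality. We write $B$ for the Euclidean unit ball of $\R^n$, $\vol$ for Lebesgue measure, and $(x)_k=x(x+1)\cdots(x+k-1)$. From now on,
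\[q:=n+1.\]
A regular simplex $\Delta$ circumscribed about $B$ has circumradius $n$ and volume $n^{n/2}q^{q/2}/n!$.

The Klein model identifies $\Hn$ with the interior of $B$. Taking closures, we regard convex bodies in $\Hn$ as Euclidean convex bodies in $B$. The ball of radius $r$ about the origin is $aB$, where $a=\tanh r$, and $T_r=a\Delta$. For $p>0$, let
\[\mu_p(K):=\int_K(1-\|x\|^2)^{-p}\,dx.\]
Then $V=\mu_{(n+1)/2}$. At a boundary point $x$ of $K$ whose tangent hyperplane has Euclidean distance $h$ from the origin, the hyperbolic area element is $\sqrt{1-h^2}\,(1-\|x\|^2)^{-n/2}$ times the Euclidean one.

\begin{lem}\label{surf}
If $aB\subseteq K\subseteq B$ and $a=\tanh r$, then
\[S(K)\leq\frac{n}{\sinh r}\,\mu_{(n+2)/2}(K).\]
Equality holds if $K$ is a polytope all of whose facets touch $aB$.
\end{lem}

\begin{proof}
Since $h\geq a$, we have $\sqrt{1-h^2}\leq h/\sinh r$, with equality for $h=a$. If $\rho$ is the radial function of $K$, then radial projection and polar coordinates give
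\[\int_{\bd K}\frac{h\,d\mathcal H^{n-1}(x)}{(1-\|x\|^2)^{n/2}}
=\int_{\mathbb S^{n-1}}\frac{\rho(u)^n\,du}{(1-\rho(u)^2)^{n/2}}
=n\,\mu_{(n+2)/2}(K).\qedhere\]
\end{proof}

An \emph{ellipsoid} in $\Hn$ is a compact set that is an ellipsoid in the Klein model. The next lemma, proved by John's argument, relates such sets to our definition.

\begin{lem}\label{maxell}
A ball of maximal hyperbolic volume among the ellipsoids contained in $K$ is a John ball of $K$.
\end{lem}

\begin{proof}
Let the ball be $aB$ and let $U$ be the compact set of contact directions. If (\ref{john}) has no solution in $U$, then $(\mathrm{Id},0)$ lies outside the closed convex cone generated by the pairs $(u\otimes u,u)$, $u\in U$. By separation, there are a symmetric matrix $A$ with $\tr A>0$ and a vector $b$ such that $g(u):=Au\cdot u+b\cdot u\leq0$ on $U$. After subtracting a small multiple of $\mathrm{Id}$ from $A$, we may assume that $g<0$ on $U$. The ellipsoid $a((\mathrm{Id}+sA)B+sb)$ has support function $a(1+sg)+O(s^2)$ and thus lies in $K$ for small $s>0$. The derivative of its hyperbolic volume at $s=0$ is a positive multiple of $\int_{\mathbb S^{n-1}}g$, and hence of $\tr A$. This contradicts maximality.
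\end{proof}

We use the Brascamp--Lieb inequality in the following form.

\begin{theorem}[Ball \textbf{\cite{Ball89}}]\label{BLineq}
Let $w_1,\dots,w_m\in\R^d$ be unit vectors and $\alpha_1,\dots,\alpha_m>0$ such that $\sum_i\alpha_i\,w_i\otimes w_i=\mathrm{Id}$. Then, for integrable $f_i:\R\to[0,\infty)$,
\[\int_{\R^d}\prod_{i=1}^mf_i(w_i\cdot z)^{\alpha_i}\,dz\leq\prod_{i=1}^m\Big(\int_\R f_i\Big)^{\alpha_i}.\]
\end{theorem}

\section{Random convex combinations}

In this section and the next, we fix distinct unit vectors $u_1,\dots,u_m\in\R^n$ and weights $c_i>0$ satisfying (\ref{john}), and we put
\[P:=\{x\in\R^n:u_i\cdot x\leq1\text{ for all }i\}.\]
Following \textbf{\cite{Ball91}}, define $\alpha_i:=qc_i/n$ and the unit vectors $w_i:=q^{-1/2}(-\sqrt n\,u_i,1)\in\R^q$. By (\ref{john}),
\begin{equation}\label{lift}
\sum_i\alpha_i\,w_i\otimes w_i=\mathrm{Id},\qquad\sum_i\alpha_iw_i=(0,\sqrt q),\qquad\sum_i\alpha_i=q.
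\end{equation}
For $z=s(x/\sqrt n,1)$ we have $w_i\cdot z=s(1-u_i\cdot x)/\sqrt q$. If all these numbers are nonnegative, then (\ref{lift}) gives $\|z\|^2\leq\|z\|\sum_i\alpha_i\,w_i\cdot z=s\sqrt q\,\|z\|$. Hence $P\subseteq nB$ and
\[\{z\in\R^q:w_i\cdot z\geq0\text{ for all }i\}=\{s(x/\sqrt n,1):s\geq0,\ x\in P\}.\]

\begin{defi}
Let $\Gamma_1,\dots,\Gamma_m$ be independent Gamma variables with shape parameters $\alpha_1,\dots,\alpha_m$ and scale one. We define
\[R:=\sum_i\Gamma_i,\qquad X:=-\frac nR\sum_i\Gamma_iu_i,\qquad Y:=\sum_i\Gamma_iw_i.\]
\end{defi}

The variable $R$ has the Gamma distribution of shape $q$ and is independent of the Dirichlet vector $(\Gamma_i/R)_i$, hence of $X$. Almost surely, $\|X\|<n$ and
\begin{equation}\label{YX}
\|Y\|^2=R^2\,\frac{n+\|X\|^2}{nq}.
\end{equation}
We speak of the \emph{regular case} if $w_1,\dots,w_m$ form an orthonormal basis. Then all $\alpha_i=1$, the polytope $P$ is a regular simplex with vertices $-nu_i$, and $X$ is uniformly distributed in $P$.

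Our first lemma combines Ball's computation with a classical formula for Dirichlet means (cf.\ \textbf{\cite{CR}}).

\begin{lem}\label{laplace}
For $\xi\in\R^n$ with $\|\xi\|<1/n$, we have
\[\int_P(1-x\cdot\xi)^{-q}\,dx\leq\vol(\Delta)\,\E(1-X\cdot\xi)^{-q}.\]
\end{lem}

\begin{proof}
Let $t_i:=1+n\,u_i\cdot\xi>0$ and $f_i(y):=e^{-t_iy}\mathbf 1_{[0,\infty)}(y)$. For $z=s(x/\sqrt n,1)$, relation (\ref{john}) yields $\sum_i\alpha_it_i\,w_i\cdot z=s\sqrt q\,(1-x\cdot\xi)$. The left hand side in Theorem \ref{BLineq} is therefore
\[\int_P\int_0^\infty\Big(\frac s{\sqrt n}\Big)^ne^{-s\sqrt q(1-x\cdot\xi)}\,ds\,dx=\frac1{\vol(\Delta)}\int_P(1-x\cdot\xi)^{-q}\,dx.\]
The right hand side is
\[\prod_it_i^{-\alpha_i}=\E\, e^{-\sum_i(t_i-1)\Gamma_i}=\E\,e^{R\,X\cdot\xi}=\E(1-X\cdot\xi)^{-q}.\qedhere\]
\end{proof}

Next, we write the hyperbolic weights as averages of these kernels.

\begin{lem}\label{mix}
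For $0<p\leq\frac{n+2}2$, there is a random vector $\zeta$ in the interior of $B$ such that
\[\E(1-y\cdot\zeta)^{-q}=(1-\|y\|^2)^{-p}\qquad\text{whenever }\|y\|<1.\]
\end{lem}

\begin{proof}
Let $\theta$ be the projection to $\R^n$ of a uniform point of $\mathbb S^n$. Let $\beta$ be an independent Beta variable with parameters $p$ and $\frac{q+1}2-p$, where $\beta=1$ if the second parameter is zero. The vector $\zeta:=\sqrt\beta\,\theta$ is symmetric and
\[\E(y\cdot\zeta)^{2k}=\|y\|^{2k}\,\frac{(\frac12)_k}{(\frac q2)_k}\,\frac{(p)_k}{(\frac{q+1}2)_k}=\|y\|^{2k}\,\frac{(2k)!}{(q)_{2k}}\,\frac{(p)_k}{k!}.\]
The claim follows by expanding both sides in binomial series.
\end{proof}

\begin{prop}\label{reduce}
Let $0<a\leq\frac1n$ and $0<p\leq\frac{n+2}2$. Then
\begin{equation}\label{series}
\mu_p(aP)\leq\frac{\vol(a\Delta)}{(1+na^2)^p}\sum_{k=0}^\infty\frac{\gamma_k}{k!}\,\E\|Y\|^{2k},
\qquad\gamma_k:=\Big(\frac{nqa^2}{1+na^2}\Big)^k\frac{(p)_k}{(q)_{2k}},
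\end{equation}
with equality in the regular case. Moreover,
\begin{equation}\label{decay}
0\leq\gamma_{k+1}\leq\frac{\gamma_k}{4k+2q}\qquad\text{for all }k\geq0.
\end{equation}
\end{prop}

\begin{proof}
Take $\zeta$ independent of $X$, apply Lemma \ref{laplace} with $\xi=a\zeta$, and average. By Lemma \ref{mix} and Tonelli's theorem,
\[\mu_p(aP)\leq\vol(a\Delta)\,\E(1-a^2\|X\|^2)^{-p}.\]
This is an equality in the regular case, where $X$ is uniform in $P$. Now expand
\[(1-a^2\|X\|^2)^{-p}=(1+na^2)^{-p}\Big(1-\frac{a^2(n+\|X\|^2)}{1+na^2}\Big)^{-p}\]
in a binomial series, all of whose terms are nonnegative. By (\ref{YX}) and independence, $\E(n+\|X\|^2)^k=(nq)^k\,\E\|Y\|^{2k}/(q)_{2k}$, which gives (\ref{series}). Inequality (\ref{decay}) follows from $nqa^2\leq1+na^2$ and $2(p+k)\leq q+2k+1$.
\end{proof}

\section{Sums over graphs}

Our goal in this section is to show that the series in (\ref{series}) is largest in the regular case. We expand it as a sum over graphs. A graph without bridges contributes at most as much as in the regular case. For the other graphs we only obtain a weaker bound, but we show that their total excess is smaller than the amount saved.

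Graphs are finite and may have loops and multiple edges. We equip $[m]=\{1,\dots,m\}$ with the weights $\alpha_i$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of the resulting space $L^2(\alpha)$. For a graph $G$ with a function $f_v:[m]\to\R$ at each vertex $v$, let
\[t(G;f):=\sum_{(i_v)}\ \prod_v\alpha_{i_v}f_v(i_v)\prod_{\text{edges }vv'}w_{i_v}\cdot w_{i_{v'}},\]
where the sum is over all labelings of the vertices by elements of $[m]$. For a vertex $x$, let $\phi^f_{G,x}(j)$ be the same sum with $i_x=j$ fixed and the factor $\alpha_{i_x}$ omitted. We drop $f$ from the notation if all $f_v=1$. In the regular case, $t(G)=q$ for every connected $G$.

Our first lemma is a weighted variant of the bounds of Mingo and Speicher \textbf{\cite{MS}} for graphs of matrices. Like theirs, it is proved by reading a graph as a product of operators.

\begin{lem}\label{bridgeless}
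Let $H$ be a connected graph without bridges and $\|f_v\|_\infty\leq1$ for all $v$. Let $x,y$ be vertices, not necessarily distinct.
\begin{enumerate}
\item[(a)] We have $\|\phi^f_{H,x}\|_\infty\leq1$.
\item[(b)] If $f'$ arises from $f$ by inserting a further factor $g$ at $x$ and a further factor $h$ at $y$, then $|t(H;f')|\leq\|g\|_2\|h\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Loops contribute a factor one and may be deleted. For $d\geq1$, define $A_d:(\R^q)^{\otimes d}\to L^2(\alpha)$ by $(A_dz)(i)=z\cdot w_i^{\otimes d}$. This map is a contraction, since
\[\sum_i\alpha_i(w_iw_i^{\mathrm T})^{\otimes d}\leq\sum_i\alpha_i\,w_iw_i^{\mathrm T}\otimes\mathrm{Id}^{\otimes(d-1)}=\mathrm{Id}.\]

Suppose first that $H$ has no cut vertex and $x\neq y$. By \textbf{\cite{LEC}}, the vertices can be ordered, with $x$ first and $y$ last, so that every other vertex has both an earlier and a later neighbor. To such a vertex $v$, with $d$ edges to earlier and $d'$ edges to later vertices, assign the contraction $A_{d'}^*f_vA_d$. Compose these maps in the given order, letting each act as the identity on the tensor factors of the edges passing by. We obtain a contraction $T$ such that summation over the labels of all vertices other than $x$ and $y$ produces the kernel
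\[N(i,j)=\big(Tw_i^{\otimes\deg x}\big)\cdot w_j^{\otimes\deg y}.\]
Consequently, $N$ defines a contraction of $L^2(\alpha)$, which proves (b), and $\|N(i,\cdot)\|_2\leq1$ for every $i$.

For (a), let $y$ be a neighbor of $x$ and delete one edge $xy$. The ordering remains admissible and $x,y$ still have positive degree. The new kernel $N'$ thus also satisfies $\|N'(i,\cdot)\|_2\leq1$. By the Cauchy--Schwarz inequality and (\ref{lift}),
\[|\phi^f_{H,x}(i)|\leq\sum_j\alpha_j\,|w_i\cdot w_j|\,|N'(i,j)|\leq1.\]

In general, decompose $H$ into blocks. Suppose that a block meets the rest of the graph and the set $\{x,y\}$ in a single vertex $v$. By (a) for blocks, it can be summed out and absorbed into $f_v$, keeping $\|f_v\|_\infty\leq1$. If $x=y$, repeating this step leaves only the vertex $x$, and (a) and (b) follow. If $x\neq y$, it leaves a chain of blocks from $x$ to $y$, and (b) follows by composing the corresponding contractions.
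\end{proof}

For a connected graph $H$ without bridges, define its \emph{defect} by $\delta(H):=q-t(H)$, and put $d(H):=\sqrt{2\delta(H)}$. Since $t(H)=\langle\phi_{H,x},1\rangle$ and $0\leq1-\phi_{H,x}\leq2$, we have
\begin{equation}\label{defect}
0\leq\delta(H)\leq2q\qquad\text{and}\qquad\|\phi_{H,x}-1\|_2\leq d(H).
\end{equation}
If $H$ has at most two edges, then it has a single vertex or is a double edge, and $\delta(H)=0$ by (\ref{lift}). The defect of a triple edge is
\begin{equation}\label{eps}
\varepsilon:=\sum_{i,j}\alpha_i\alpha_j\,(w_i\cdot w_j)^2(1-w_i\cdot w_j).
\end{equation}
As the $w_i$ are distinct and span $\R^q$, we have $\varepsilon=0$ only in the regular case.

The \emph{pieces} of a connected graph are the components left after deleting all its bridges. The bridges join the pieces into a tree.

\begin{lem}\label{tree}
If $G$ is a connected graph with pieces $H_1,\dots,H_N$, then
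\[t(G)\leq q-\sum_{j=1}^N\delta(H_j)+\sum_{I\subseteq[N],\,|I|\geq2}\ \prod_{j\in I}d(H_j).\]
\end{lem}

\begin{proof}
Put $\rho(G):=\prod_j(1+d(H_j))-1$. We prove by induction on $N$ both the claim and the estimate
\begin{equation}\label{rooted}
\|\phi_{G,x}-1\|_2\leq\rho(G)\qquad\text{for every vertex }x.
\end{equation}
Let $H$ be the piece containing $x$. Let $x_ly_l$, $1\leq l\leq L$, be the bridges leaving $H$, with $x_l\in H$, and let $G_l$ be the part of $G$ beyond $x_ly_l$. The start of the induction is the case $L=0$.

By (\ref{lift}), the operator $(\Pi f)(i):=\sum_j\alpha_j(w_i\cdot w_j)f(j)$ is an orthogonal projection of $L^2(\alpha)$ with $\Pi1=1$ and $\|\Pi f\|_\infty\leq\|f\|_2$. Summing out $G_l$ therefore inserts the factor $1+g_l$ at $x_l$, where $g_l:=\Pi(\phi_{G_l,y_l}-1)$. With $\rho_l:=\rho(G_l)$, we obtain from the induction hypothesis
\[\|g_l\|_2\leq\rho_l,\qquad\|g_l\|_\infty\leq\rho_l,\qquad\langle g_l,1\rangle=t(G_l)-q.\]

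Expand the product of the factors $1+g_l$ over the subsets $I\subseteq[L]$. By Lemma \ref{bridgeless}~(b) and duality, the term of $\phi_{G,x}$ belonging to $I\neq\emptyset$ has $L^2$ norm at most $\prod_{l\in I}\rho_l$. Together with (\ref{defect}), this gives
\[\|\phi_{G,x}-1\|_2\leq d(H)+\prod_l(1+\rho_l)-1\leq\rho(G).\]

In the same expansion of $t(G)$, the empty set contributes $q-\delta(H)$, and $\{l\}$ contributes
\[\langle\phi_{H,x_l},g_l\rangle\leq t(G_l)-q+d(H)\rho_l.\]
Using Lemma \ref{bridgeless} (b) for the remaining terms, we arrive at
\[t(G)\leq q-\delta(H)+\sum_l(t(G_l)-q)+d(H)\sum_l\rho_l+\sum_{I\subseteq[L],\,|I|\geq2}\ \prod_{l\in I}\rho_l.\]
Now insert the induction hypothesis for $t(G_l)$ and multiply out the $\rho_l$. Apart from $q$ and the defects, every resulting term is the product of the $d(H_j)$ over a set of at least two pieces, and no such set occurs twice.
\end{proof}

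We can now prove the main result of this section. Let $M_k$ denote the value of $\E\|Y\|^{2k}$ in the regular case.

\begin{prop}\label{moments}
For every sequence $(\gamma_k)_{k\geq0}$ satisfying (\ref{decay}), we have
\[\sum_{k=0}^\infty\frac{\gamma_k}{k!}\,\E\|Y\|^{2k}+\frac23\,\gamma_3\,\varepsilon\leq\sum_{k=0}^\infty\frac{\gamma_k}{k!}\,M_k.\]
\end{prop}

\begin{proof}
Truncation preserves (\ref{decay}). By monotone convergence, we may therefore assume that only finitely many $\gamma_k$ are nonzero.

\medskip\noindent\emph{Step 1: Expansion.}
A permutation $\sigma$ of $[k]\times\{0,1\}$ defines a graph $G_\sigma$ with edge set $[k]$. Its vertices are the cycles of $\sigma$, and the edge $l$ joins the cycles containing the \emph{half-edges} $(l,0)$ and $(l,1)$. The moment $\E\Gamma_i^j=(\alpha_i)_j$ is the sum of $\alpha_i^{\#\text{cycles}}$ over all permutations of $j$ elements. Multiplying out $(Y\cdot Y)^k$ thus gives
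\[m_k:=\E\|Y\|^{2k}=\sum_\sigma t(G_\sigma).\]
Let $\mathcal C_j$ be the set of permutations of $[j]\times\{0,1\}$ whose graph is connected. We denote its elements by $G$ and put $\kappa_j:=\sum_{G\in\mathcal C_j}t(G)$. Since $t$ is multiplicative over components,
\begin{equation}\label{rec}
m_0=1,\qquad m_k=\sum_{j=1}^k\binom{k-1}{j-1}\kappa_j\,m_{k-j}.
\end{equation}
Equivalently, $\sum_km_kx^k/k!=\exp\sum_j\kappa_jx^j/j!$ as formal power series.

\medskip\noindent\emph{Step 2: Interpolation.}
Call a piece \emph{large} if it has at least three edges. For connected $G$, let $b(G)$ be the number of large pieces and $\delta(G)$ the sum of their defects. Put $\lambda:=1+2\sqrt q$ and
\[\omega_0:=0,\qquad\omega_1:=-\tfrac12,\qquad\omega_b:=(b-1)\lambda^{b-2}\quad\text{for }b\geq2.\]
We claim that
\begin{equation}\label{upper}
\max\{t(G),0\}\leq q+\omega_{b(G)}\,\delta(G).
\end{equation}
Only large pieces can have positive defect, so for $b(G)\leq1$ this follows from Lemma~\ref{tree} and (\ref{defect}). Let $b=b(G)\geq2$. Since $1+d(H)\leq\lambda$, the last sum in Lemma \ref{tree} is at most $\lambda^{b-2}$ times the sum of $d(H)d(H')$ over all unordered pairs of distinct large pieces. As $d(H)d(H')\leq\delta(H)+\delta(H')$, we obtain (\ref{upper}).

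For $0\leq s\leq1$, let
\[\kappa_j(s):=\sum_{G\in\mathcal C_j}\big(q+s\,\omega_{b(G)}\,\delta(G)\big)\geq0,\]
and define $m_k(s)\geq0$ from these numbers by (\ref{rec}). Then $m_k(0)=M_k$. Since $m_k\geq0$, induction using (\ref{rec}) and (\ref{upper}) shows that $m_k\leq m_k(1)$. It therefore suffices to prove that $F(s):=\sum_k\gamma_km_k(s)/k!$ satisfies $F'(s)\leq-\frac23\gamma_3\varepsilon$.

Fix $s$. Differentiating the exponential series gives $F'(s)=\sum_{b\geq1}\omega_bD_b$, where
\[D_b:=\sum_{j\geq3}\frac{W_j}{j!}\sum_{G\in\mathcal C_j,\ b(G)=b}\delta(G)
\qquad\text{and}\qquad W_j:=\sum_{l\geq0}\frac{\gamma_{j+l}\,m_l(s)}{l!}.\]
By (\ref{decay}), we have, for all $l\geq0$,
\begin{equation}\label{Wdecay}
W_{j+l}\leq\frac{W_j}{4^l\,(j+\frac q2)_l}.
\end{equation}

\medskip\noindent\emph{Step 3: Pruning.}
We show that, for $b\geq1$,
\begin{equation}\label{prune}
D_{b+1}\leq\eta D_b,\qquad\text{where }\eta:=\frac{105}{8\,(3+\frac q2)_3}.
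\end{equation}
Regard $D_{b+1}$ as a sum over pairs $(G,H)$, where $H$ is a marked large piece of $G$, counted with the factor $\delta(H)$. For each pair, choose a large piece $H'\neq H$ farthest from $H$ in the tree of pieces. Remove the bridge leading from $H'$ towards $H$, together with everything on the side of $H'$. The half-edge of this bridge on the remaining side is deleted from its cycle. After relabeling the remaining edges in their order, we obtain a pair $(G_0,H)$ with $G_0\in\mathcal C_j$ for some $j\geq3$ and $b(G_0)=b$. The number $l$ of removed edges is at least four.

Given $(G_0,H)$ and $l$, the pair $(G,H)$ is determined by the following data:
\begin{enumerate}
\item[(i)] the labels of the removed edges, for which there are $\binom{j+l}l$ choices;
\item[(ii)] the removed half-edge that is attached to $G_0$, with $2l$ choices;
\item[(iii)] its predecessor in its cycle, with $2j$ choices;
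\item[(iv)] a permutation of the other $2l-1$ removed half-edges.
\end{enumerate}
Hence, at most $2j\binom{j+l}l(2l)!$ pairs lead to $(G_0,H)$. Put $\tau:=j+\frac q2$. By (\ref{Wdecay}) and $(2l)!=4^l\,l!\,(\frac12)_l$, the total weight of these pairs over all $l$ is at most that of $(G_0,H)$ multiplied by
\[2j\sum_{l\geq4}\frac{(\frac12)_l}{(\tau)_l}
=\frac{2j}{\tau-\frac32}\sum_{l\geq4}\left(\frac{(\frac12)_l}{(\tau)_{l-1}}-\frac{(\frac12)_{l+1}}{(\tau)_l}\right)
\leq\frac{2j}{\tau-\frac32}\,\frac{(\frac12)_4}{(\tau)_3}\leq\eta.\]
Here we used $q\geq3$, $j\geq3$, and $(\frac12)_4=\frac{105}{16}$. This proves (\ref{prune}).

\medskip\noindent\emph{Step 4: Conclusion.}
Since $q\geq3$ and $\lambda\leq3+\frac q2$, we have $\eta\leq\frac{105}{1287}<\frac1{12}$ and $\lambda\eta\leq\frac{105}{286}<\frac38$. Thus, by (\ref{prune}),
\[F'(s)\leq\Big(-\frac12+\frac{\eta}{(1-\lambda\eta)^2}\Big)D_1\leq\Big(-\frac12+\frac{16}{75}\Big)D_1\leq-\frac14D_1.\]
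Finally, exactly $16$ elements of $\mathcal C_3$ are triple edges, as there are four ways to split the half-edges between the two vertices and two cyclic orders at each vertex. Since $W_3\geq\gamma_3$, we obtain $D_1\geq\frac{16}{6}\gamma_3\varepsilon$, which completes the proof.
\end{proof}

\section{Proofs of the main results}

Both theorems follow from the next weighted inequality, which combines the results of the last two sections. After their proofs, we close with two remarks and an open problem.

\begin{theorem}\label{weighted}
Let $0<a\leq\frac1n$ and $0<p\leq\frac{n+2}2$. If $aB$ is a John ball of the convex body $K\subseteq B$, then
\[\mu_p(K)\leq\mu_p(a\Delta).\]
If the right hand side is finite, equality holds only when $K$ is a regular simplex circumscribed about $aB$.
\end{theorem}

\begin{proof}
Let $u_i$ and $c_i$ be as in (\ref{john}). A hyperplane supporting $K$ at the contact point $au_i$ also supports $aB$, so $K\subseteq aP$. By Propositions \ref{reduce} and \ref{moments},
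\[\mu_p(aP)+\frac23\,\frac{\vol(a\Delta)}{(1+na^2)^p}\,\gamma_3\,\varepsilon\leq\mu_p(a\Delta),\]
which gives the inequality. If $\mu_p(K)=\mu_p(a\Delta)<\infty$, then $K=aP$ and $\varepsilon=0$. By (\ref{eps}), we are then in the regular case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Place the center of the John ball at the origin and put $a=\tanh r$. For $r\leq r_n$, the statement on volumes is Theorem \ref{weighted} with $p=\frac{n+1}2$. Taking $p=\frac{n+2}2$ and using Lemma \ref{surf}, we obtain
\[S(K)\leq\frac n{\sinh r}\,\mu_{(n+2)/2}(K)\leq\frac n{\sinh r}\,\mu_{(n+2)/2}(a\Delta)=S(T_r),\]
together with the equality case.

Now let $r>r_n$. For $a<s<1$, the compact body $a\Delta\cap sB$ has the John ball $aB$. Since $a>\frac1n$, the interior of $a\Delta$ meets $\bd B$, and so $V(a\Delta\cap sB)\to\infty$ as $s\to1$. The surface areas tend to infinity as well, by the linear isoperimetric inequality $S\geq(n-1)V$ in $\Hn$.
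\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $a=\tanh r$ and let $L$ be an affine image of $K$ in Euclidean John position. By John's theorem, $L\subseteq nB$ and $L$ has contact points satisfying (\ref{john}). Hence, $aL\subseteq B$ has the John ball $aB$. Theorem \ref{main1} now yields both inequalities and shows that they are strict unless $K$ is a simplex.

It remains to prove that $V(T)\geq V(T_r)$ and $S(T)\geq S(T_r)$ for every simplex $T$ with $aB\subseteq T\subseteq B$. For the volume this is due to Basit and L\'angi \textbf{\cite{BL}}, and the following argument gives both inequalities. By Crofton's formula, the surface area of simplices is monotone under inclusion. We may thus move the facets of $T$ inwards until they touch $aB$. By Lemma \ref{surf}, it then suffices to show that $\mu_p(T)\geq\mu_p(a\Delta)$ for all $p>0$.

Write $T=A\Delta+z$. Since $B$ is the ellipsoid of maximal Euclidean volume in $\Delta$, we have $|\det A|\geq a^n$. The symmetry group of $\Delta$ acts irreducibly, so the average of $\|Agx+z\|^2$ over its elements $g$ equals
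\[\|z\|^2+\frac{\tr A^{\mathrm T}A}{n}\,\|x\|^2\geq|\det A|^{2/n}\|x\|^2\geq a^2\|x\|^2.\]
As $s\mapsto(1-s)^{-p}$ is convex and increasing, Jensen's inequality gives
\[\mu_p(T)=|\det A|\int_\Delta(1-\|Ax+z\|^2)^{-p}\,dx\geq a^n\int_\Delta(1-a^2\|x\|^2)^{-p}\,dx=\mu_p(a\Delta).\qedhere\]
\end{proof}

Our first remark concerns bodies that are symmetric about the center of their John ball, for which the problem is much simpler. If $L\subseteq\R^n$ is origin-symmetric and in John position, then Theorem \ref{BLineq} with $f_i(y)=e^{sy^2}\mathbf 1_{[-1,1]}(y)$ shows that $\int_Le^{s\|x\|^2}dx$ is largest for the cube (cf.\ \textbf{\cite{SS}}). Integrating against $s^{p-1}e^{-s/a^2}\,ds$ and using Lemma \ref{surf}, we see that the regular hyperbolic cube maximizes $V$ and $S$ in this class whenever $\tanh r\leq1/\sqrt n$.

The second remark concerns the sphere. Under gnomonic projection, the relevant weight on $P$ is $(1+\tan^2r\,\|x\|^2)^{-q/2}$. Apply Theorem \ref{BLineq} to the vectors $w_i$ and the truncated Gaussians $e^{-y^2/2+sy/\sqrt q}\,\mathbf 1_{[0,\infty)}(y)$ used in \textbf{\cite{BartheMW,Schm}}, and average over a centered Gaussian $s$ of variance $\vartheta\in[0,1)$. This produces a multiple of the weight $(1-\vartheta+\|x\|^2/n)^{-q/2}$, with equality in the regular case. The spherical analogue of the volume inequality in Theorem \ref{main1} thus holds for $\tan r\geq1/\sqrt n$. Neither this argument nor the one of Section 3 applies to smaller radii.

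\medskip
\noindent{\bf Open Problem.} Does the regular spherical simplex maximize volume and surface area among convex bodies in $\mathbb S^n$ with a John ball of radius $r$, for every $r<\frac\pi2$?

\begin{thebibliography}{99}
\footnotesize

\bibitem{Ball89} K. Ball, \emph{Volumes of sections of cubes and related problems}, Geometric aspects of functional analysis (1987--88), Lecture Notes in Math. 1376, Springer, Berlin, 1989, 251--260.

\bibitem{Ball91} K. Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. {\bf 44} (1991), 351--359.

\bibitem{Ball92} K. Ball, \emph{Ellipsoids of maximal volume in convex bodies}, Geom. Dedicata {\bf 41} (1992), 241--250.

\bibitem{Barthe98} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. {\bf 134} (1998), 335--361.

\bibitem{BartheMW} F. Barthe, \emph{An extremal property of the mean width of the simplex}, Math. Ann. {\bf 310} (1998), 685--693.

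\bibitem{BL} B. Basit and Z. L\'angi, \emph{Discrete isoperimetric problems in spaces of constant curvature}, Mathematika {\bf 69} (2023), 33--50.

\bibitem{BHPS} F. Besau, T. Hack, P. Pivovarov, and F.E. Schuster, \emph{Spherical centroid bodies}, Amer. J. Math. {\bf 145} (2023), 515--542.

\bibitem{BW} F. Besau and E.M. Werner, \emph{The floating body in real space forms}, J. Differential Geom. {\bf 110} (2018), 187--220.

\bibitem{CR} D.M. Cifarelli and E. Regazzini, \emph{Distribution functions of means of a Dirichlet process}, Ann. Statist. {\bf 18} (1990), 429--442.

\bibitem{DKY} S. Dann, J. Kim, and V. Yaskin, \emph{Busemann's intersection inequality in hyperbolic and spherical spaces}, Adv. Math. {\bf 326} (2018), 521--560.

\bibitem{DT} K. Drach and K. Tatarko, \emph{Reverse isoperimetric problems under curvature constraints}, arXiv:2303.02294.

\bibitem{GHS} F. Gao, D. Hug, and R. Schneider, \emph{Intrinsic volumes and polar sets in spherical space}, Math. Notae {\bf 41} (2003), 159--176.

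\bibitem{HM} U. Haagerup and H.J. Munkholm, \emph{Simplices of maximal volume in hyperbolic $n$-space}, Acta Math. {\bf 147} (1981), 1--11.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and essays presented to R. Courant, Interscience, New York, 1948, 187--204.

\bibitem{LEC} A. Lempel, S. Even, and I. Cederbaum, \emph{An algorithm for planarity testing of graphs}, Theory of graphs (Rome, 1966), Gordon and Breach, New York, 1967, 215--232.

\bibitem{LYZ} E. Lutwak, D. Yang, and G. Zhang, \emph{Volume inequalities for isotropic measures}, Amer. J. Math. {\bf 129} (2007), 1711--1723.

\bibitem{MS} J.A. Mingo and R. Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. {\bf 262} (2012), 2272--2288.

\bibitem{Pey} N. Peyerimhoff, \emph{Simplices of maximal volume or minimal total edge length in hyperbolic space}, J. London Math. Soc. {\bf 66} (2002), 753--768.

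\bibitem{Rat} J.G. Ratcliffe, \emph{Foundations of hyperbolic manifolds}, Second edition, Graduate Texts in Mathematics 149, Springer, New York, 2006.

\bibitem{SS} G. Schechtman and M. Schmuckenschl\"ager, \emph{A concentration inequality for harmonic measures on the sphere}, Geometric aspects of functional analysis (1992--1994), Birkh\"auser, Basel, 1995, 255--273.

\bibitem{Schm} M. Schmuckenschl\"ager, \emph{An extremal property of the regular simplex}, Convex geometric analysis, MSRI Publ. 34, Cambridge University Press, Cambridge, 1999, 199--202.

\end{thebibliography}
\end{document}
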